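\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\dd}{\mathrm d}
\newcommand{\C}{\mathbb C}
\newcommand{\bT}{\mathbf T}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks[1]
\title{A linear recursion and the Weil--Petersson constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Zograf's conjecture that the constant in the Mirzakhani--Zograf expansion
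of Weil--Petersson volumes equals $\pi^{-1/2}$ has recently been settled
by deforming the volumes to the coefficients of a Painlev\'e~I series.
We give a short direct proof. The genus expansion of the
Witten--Kontsevich wave function obeys a linear recursion in one index,
whose coefficients are those of the Airy series. The last term of the
recursion dominates, and Laplace's method evaluates it. The argument
proves the uniform variation theorem of Liu and Xu and their formula for
the first correction, and gives an expansion to all orders along their
family of spectral curves. It requires neither volume-ratio estimates
nor Painlev\'e asymptotics.
\end{abstract}
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}
Write $V^{\WP}_{g,n}$ for the Weil--Petersson volume of the moduli space
of hyperbolic surfaces of genus $g$ with $n$ numbered cusps. A theorem
of Mirzakhani and Zograf \cite{MZ}, which refines the estimates of
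\cite{Mir}, provides a single constant $C_{\WP}>0$ such that
\begin{equation}\label{eq:mz}
 V^{\WP}_{g,n}
 =C_{\WP}\frac{(4\pi^2)^{2g-3+n}\Gamma(2g-2+n)}{\sqrt g}
 \bigl(1+O_n(g^{-1})\bigr)
\end{equation}
for every fixed $n\geq0$. Our aim is to obtain this constant from one
Gaussian integral.

The value $C_{\WP}=\pi^{-1/2}$ was predicted by Zograf \cite{Zog} from
numerical data, and was derived under resurgence assumptions in
\cite{SSS,JT}. Two proofs have now appeared. Liu and Xu \cite{LX} deform
the sine spectral curve to a cubic curve. Wang, Li, Qiu, Wang, Zhong,
Chen and Xia \cite{Wang} move along the string flow, and obtain an
expansion that is also uniform in $n$. In both works, positivity in a
nonlinear recursion for descendants leads to estimates for ratios of
volumes. These estimates are integrated along the deformation, and the
constant of integration is imported from the large-order theory of
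Painlev\'e~I \cite{GIKM}.

The proof below replaces all of these steps by a linear recursion.
We carry it out for the whole family of \cite{LX}. Set
\begin{equation}\label{eq:family}
 q_t(s)=\frac1{1-s}\prod_{j\geq2}\Bigl(1-\frac s{j^2}\Bigr)^{-t},\qquad
 y_t(z)=\frac z{q_t(4z^2)}
 =z-\sum_{k\geq2}s_k(t)\frac{z^{2k-1}}{(2k-1)!!},
\end{equation}
with principal powers. The function $y_t(z)$ is holomorphic for $|z|<1$
and $t\in\C$, and it joins $y_0=z-4z^3$ to $y_1=\sin(2\pi z)/(2\pi)$.
In Witten's notation for intersection numbers, let
\begin{equation}\label{eq:V}
 V^{(t)}_{g,n}=\Bigl\langle\tau_0^n
 \exp\sum_{k\geq2}s_k(t)\tau_k\Bigr\rangle_g .
\end{equation}
By Eynard's formula \cite{Eyn}, these are the cusp coefficients of
topological recursion on the curve $(z^2/2,y_t(z))$, normalized as in
\cite{LX}. Since $s_k(1)=(-1)^k(2\pi^2)^{k-1}/(k-1)!$, the case $t=1$ of
\eqref{eq:V} is the classical expression for $V^{\WP}_{g,n}$
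\cite{KMZ,ManZ}. Finally, set
\begin{equation}\label{eq:amplitude}
 A_t=\int_0^{1/2}2zy_t(z)\,\dd z,\qquad
 \kappa_t=-y_t'(\tfrac12)=2^{1-t},\qquad
 \mathcal B_{g,n}(t)=
 \frac{V^{(t)}_{g,n}A_t^{2g+n-5/2}\sqrt{\kappa_t}}{\Gamma(2g+n-5/2)}.
\end{equation}

\begin{theorem}[Uniform expansion and variation]\label{thm:main}
There are a complex neighbourhood $\Omega$ of $[0,1]$ and holomorphic
functions $\mathfrak b_{n,j}$ on $\Omega$ such that, for all fixed
$n,N\geq1$,
\begin{equation}\label{eq:main}
 \mathcal B_{g,n}(t)=\frac1{\sqrt2\,\pi^{3/2}}
 \Bigl(1+\sum_{j=1}^{N-1}\frac{\mathfrak b_{n,j}(t)}{g^j}
 +O_{n,N}(g^{-N})\Bigr)
\end{equation}
uniformly on $\Omega$ as $g\to\infty$. In particular,
\begin{equation}\label{eq:variation}
 \sup_{0\leq t\leq1}
 \Bigl|\frac{\dd}{\dd t}\log\mathcal B_{g,n}(t)\Bigr|=O_n(g^{-1}),
 \qquad
 \sup_{0\leq t,u\leq1}
 \Bigl|\frac{\mathcal B_{g,n}(t)}{\mathcal B_{g,n}(u)}-1\Bigr|
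 =O_n(g^{-1}).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:constant}
Formula \eqref{eq:mz} holds with $C_{\WP}=1/\sqrt\pi$.
\end{corollary}

\begin{theorem}[First correction]\label{thm:first}
For $n\geq1$ and $0\leq t\leq1$,
\begin{align*}
 \mathfrak b_{1,1}(t)&=-A_t\Bigl[\frac83+\Bigl(\frac{\pi^2}6-1\Bigr)t
 +\frac{2^t}{96}\bigl(356+(12\pi^2-375)t+99t^2\bigr)\Bigr],\\
 \mathfrak b_{n,1}(t)&=\mathfrak b_{1,1}(t)
 +\frac{(n-1)A_t}2\bigl[4+2^t(5-3t)-(n-2)(2+2^t)\bigr].
\end{align*}
\end{theorem}

For $n\geq2$, the estimates \eqref{eq:variation} are
\cite[Theorem 1.1]{LX}, and Theorem~\ref{thm:first} is a rearrangement
of \cite[Theorem 1.3]{LX}. We do not address uniformity in $n$, or the
unmarked coefficients $V^{(t)}_{g,0}$ for $t\neq1$.

Section~\ref{sec:recursion} derives the recursion. Its input is the
Witten--Kontsevich theorem, in the form \eqref{eq:lax}--\eqref{eq:initial}.
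Section~\ref{sec:action} reduces $n$ markings to one by the string
equation and chooses a circle of integration.
Section~\ref{sec:estimates} shows that the last term of the recursion
dominates, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}
and Corollary~\ref{cor:constant}. Keeping two more terms gives
Theorem~\ref{thm:first} in Appendix~\ref{app:first}. No earlier
large-genus estimate enters the proofs of the two theorems.

Several ideas are borrowed. The Airy description of the wave function
is due to Kac and Schwarz \cite{KS}, and Okuyama and Sakai \cite{OS}
studied this function at the Weil--Petersson times. Our recursion is a
formal counterpart of the matching with an Airy parametrix in
Riemann--Hilbert analysis \cite{DKMVZ}. The variables of
Section~\ref{sec:action} are those of Itzykson and Zuber \cite{IZ}, and
are also used in \cite{Wang}. Factorial convolutions are treated in the
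manner of Bender \cite{Ben}, and the saddle point is the one predicted
in \cite{SSS,JT}. For pure $\psi$-class intersection numbers, the
divergence of the Airy series was exploited in \cite{EGGGL}, and
asymptotics uniform in the number of markings were proved without
Painlev\'e~I in \cite{GYZ}.

\section{The wave function and a linear recursion}\label{sec:recursion}
Let $\bT=(T_0,T_1,\ldots)$ be indeterminates,
$\partial_k=\partial/\partial T_k$, and
$F_g=\langle\exp\sum_{k\geq0}T_k\tau_k\rangle_g$. With $(-1)!!=1$, define
\begin{align}
 w&=\exp\sum_{g\geq0,\ n\geq1}\frac{\hbar^{2g-2+n}}{n!}
 \Bigl(\sum_{k\geq0}\frac{(2k-1)!!}{z^{2k+1}}\,\partial_k\Bigr)^nF_g,
 \label{eq:w}\\
 \psi&=w\exp\Bigl(-\frac1\hbar\sum_{k\geq0}
 \frac{T_kz^{2k+1}}{(2k+1)!!}\Bigr).\notag
\end{align}
Both are power series in $\bT$ over $\C[z^{\pm1}]((\hbar))$. This is
Sato's formula for the wave function of $\exp\sum\hbar^{2g-2}F_g$, with
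$z$ replaced by $-z$. The Airy series $\alpha(X)=\sum_{k\geq0}\alpha_kX^k$
and $\beta(X)=\sum_{k\geq0}\beta_kX^k$ are given by
\begin{equation}\label{eq:airy}
 \alpha_k=\frac{\Gamma(k+\frac16)\Gamma(k+\frac56)}{2\pi\,k!},\qquad
 \beta_k=\frac{1+6k}{1-6k}\,\alpha_k .
\end{equation}
They have constant term $1$ and satisfy
\begin{equation}\label{eq:ode}
 X^2\alpha'=\frac{\alpha-\beta}2-\frac{X\alpha}6,\qquad
 X^2\beta'=\frac{\beta-\alpha}2+\frac{X\beta}6,\qquad
 \alpha(X)\beta(-X)+\alpha(-X)\beta(X)=2.
\end{equation}
The first two identities are read off from \eqref{eq:airy}, and they
show that the left side of the third has derivative zero.

The Witten--Kontsevich theorem \cite{Wit,Kon} says that $\psi$ is a wave
function of the KdV hierarchy. Thus, for
$L=\hbar^2\partial_0^2+2\sum_g\hbar^{2g}\partial_0^2F_g$,
\begin{equation}\label{eq:lax}
 L\psi=z^2\psi,\qquad
 (2k+1)!!\,\hbar\,\partial_k\psi=D_k\psi\quad(k\geq0),
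\end{equation}
where $D_k$ is the differential part of $L^{k+1/2}$. We need only that
$D_k$ is a polynomial in $\partial_0$ with coefficients in
$\C[\hbar^{\pm1}][[\bT]]$. The initial values are
\begin{equation}\label{eq:initial}
 \psi|_{\bT=0}=\alpha(\hbar/S_0),\qquad
 \hbar\,\partial_0\psi|_{\bT=0}=-z\beta(\hbar/S_0),\qquad
 S_0=\tfrac23z^3 .
\end{equation}
See \cite{KS,BDY} for these statements. The signs in \eqref{eq:initial}
are checked in Appendix~\ref{app:conventions}.

Now set $T_0=0$, and let $\Res$ denote the coefficient of $z^{-1}$.
For dimension reasons, $\partial_{k_1}\cdots\partial_{k_n}F_g$ vanishes
unless $\sum k_i\leq3g-3+n$. Hence $w=\sum_{m\geq0}\hbar^mw_m$, where
$w_0=1$ and every other $w_m$ is a polynomial in $z^{-1}$ without
constant term. From \eqref{eq:w} we also get
\begin{equation}\label{eq:residue}
 w_m(-z)=(-1)^mw_m(z),\qquad
 \Res w_{2g-1}=\partial_0F_g(0,T_1,T_2,\ldots).
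\end{equation}
For a Laurent series $f$ at $z=0$, let $f_-$ be its polar part and
$f_+=f-f_-$. Put
\begin{equation}\label{eq:S}
 S(z)=\frac23z^3-2\sum_{k\geq1}\frac{T_kz^{2k+1}}{(2k+1)!!}.
\end{equation}

\begin{proposition}[Linear recursion]\label{prop:recursion}
For $m\geq1$,
\begin{equation}\label{eq:recursion}
 w_m=\sum_{k=1}^m c_{m,k}\,\bigl(S^{-k}w_{m-k}\bigr)_-,\qquad
 c_{m,k}=\begin{cases}(-1)^{k-1}\alpha_k,&m\text{ odd},\\
 (-1)^{k-1}\beta_k,&m\text{ even}.\end{cases}
\end{equation}
\end{proposition}
\begin{proof}
Let $R=\C[z^2,\hbar^{\pm1}]$, and let $W$ be the $R$-module generated by
$\alpha(\hbar/S_0)$ and $z\beta(\hbar/S_0)$. Suppose that a vector
$\Phi$ of power series in $\bT$ has entries in $W$ at $\bT=0$, and that
$\partial_k\Phi=M_k\Phi$ for all $k$, with matrices $M_k$ over
$R[[\bT]]$. Repeated differentiation then shows that all Taylor
coefficients of its entries lie in $W$.

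By \eqref{eq:lax} and \eqref{eq:initial}, this applies to
$(\psi,\partial_0\psi)$, since $L\psi=z^2\psi$ eliminates the higher
$\partial_0$-derivatives. It also applies to
\[
 \phi_1=e^{(S-S_0)/(2\hbar)}\alpha(\hbar/S),\qquad
 \phi_2=e^{(S-S_0)/(2\hbar)}z\beta(\hbar/S).
\]
Indeed, \eqref{eq:ode} gives, for $k\geq1$,
\[
 \partial_k\begin{pmatrix}\phi_1\\\phi_2\end{pmatrix}
 =-\frac{2z^{2k+1}}{(2k+1)!!}
 \begin{pmatrix}1/(6S)&1/(2\hbar z)\\z/(2\hbar)&-1/(6S)\end{pmatrix}
 \begin{pmatrix}\phi_1\\\phi_2\end{pmatrix},
\]
and $S/z^3$ is a unit of $R[[\bT]]$. Thus
$\psi,\phi_1,\phi_2\in W[[\bT]]$.

The pairing $\{f,h\}=\bigl(f(z)h(-z)-f(-z)h(z)\bigr)/z$ is $R$-bilinear
and alternating. On the two generators it equals $-2$, by
\eqref{eq:ode}, so it maps $W\times W$ into $R$. At $T_0=0$ we have
$\psi=e^{(S-S_0)/(2\hbar)}w$. Since $S-S_0$ is odd, the exponentials
cancel in the pairings:
\begin{align*}
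 z\{\psi,\phi_1\}&=w(z)\alpha(-\hbar/S)-w(-z)\alpha(\hbar/S),\\
 -\{\psi,\phi_2\}&=w(z)\beta(-\hbar/S)+w(-z)\beta(\hbar/S).
\end{align*}
Neither line can therefore contain a negative power of $z$. By
\eqref{eq:residue}, the coefficient of $\hbar^m$ in the first line for
odd $m$, and in the second for even $m$, is
$2\bigl(w_m-\sum_{k=1}^mc_{m,k}S^{-k}w_{m-k}\bigr)$. The vanishing of
its polar part is \eqref{eq:recursion}.
\end{proof}

\section{The string equation and the action}\label{sec:action}
Put $s_0=s_1=0$ and $I_k(u)=\sum_{j\geq0}s_{k+j}(t)u^j/j!$. For $g\geq1$,
the string equation says that $F_g$, and hence $\partial_0F_g$, is
annihilated by the vector field $\sum_kT_{k+1}\partial_k-\partial_0$.
The integral curve through $(x,0,s_2,s_3,\ldots)$ is
$u\mapsto(x-u+I_0(u),I_1(u),I_2(u),\ldots)$. Choosing
$u=x+O(x^2)$ so that $u-I_0(u)=x$, we obtain the identity of formal
series in $x$
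\[
 \sum_{n\geq1}V^{(t)}_{g,n}\frac{x^{n-1}}{(n-1)!}
 =\partial_0F_g\bigl(0,I_1(u),I_2(u),\ldots\bigr).
\]
From now on, $S$ and $w_m$ are evaluated at $T_k=I_k(u)$, $k\geq1$.
Then \eqref{eq:residue} gives
\begin{equation}\label{eq:markings}
 V^{(t)}_{g,n}=\partial_x^{\,n-1}\Res w_{2g-1}\big|_{x=0}.
\end{equation}

These series converge. Indeed, $|s_l|\leq C_\rho(2l-1)!!\,\rho^{-l}$ for
every $\rho<1$, locally uniformly in $t$, and
$(2k+2j-1)!!/((2k+1)!!\,j!)\leq2^j\binom{k+j}j$. Thus the $I_k$ and $S$
are holomorphic for $|z|^2+2|u|<1$. By \eqref{eq:recursion}, the
coefficients of $w_m$ are polynomials in $(1-I_1)^{-1},I_2,I_3,\ldots$,
so they are holomorphic in $(t,x)$ on a neighbourhood of
$[0,1]\times\{0\}$ independent of $m$. Let a prime on $S$ denote
$\partial_z$. Since $\dd I_k/\dd u=I_{k+1}$ and $\dd x/\dd u=1-I_1$,
formula \eqref{eq:S} yields
\begin{equation}\label{eq:flow}
 S|_{x=0}=\int_0^z2\zeta\,y_t(\zeta)\,\dd\zeta,\qquad
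 \partial_xS=\frac{S'}{(1-I_1)z}-2z .
\end{equation}
At $x=0$ we have $S'(\frac12)=0$ and $S''(\frac12)=-\kappa_t\neq0$. This
critical point therefore extends to a holomorphic function $a(t,x)$. Set
$A=S(a)$ and $\kappa=-S''(a)$. Then
\begin{equation}\label{eq:Ax}
 \partial_xA=-2a,\qquad (a,A,\kappa)|_{x=0}=(\tfrac12,A_t,\kappa_t).
\end{equation}

\begin{lemma}[The circle through the saddle points]\label{lem:circle}
There are $c>0$ and a compact neighbourhood $P\subset\C^2$ of
$[0,1]\times\{0\}$ such that, for $(t,x)\in P$, the function $S/z^3$ has
no zero in $|z|\leq|a|$, and
\begin{equation}\label{eq:circle}
 |S(ae^{i\theta})|\geq|A|\,e^{c\theta^2}\qquad(|\theta|\leq\pi/2).
\end{equation}
\end{lemma}
\begin{proof}
First let $x=0$ and $0\leq t\leq1$, and suppose that $s=4z^2$ satisfies
$|s|\leq1$. If $s$ is real, then
$S/z^3=\int_0^12v^2\,\dd v/q_t(v^2s)>0$. If $\im s>0$, write
\[
 \frac S{zS'}=\int_0^1v^2\frac{q_t(s)}{q_t(v^2s)}\,\dd v .
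\]
For $0<v<1$ and $j\geq1$, the argument of $(1-v^2s/j^2)/(1-s/j^2)$ is
positive and at most $\arcsin(j^{-2})\leq\pi/(2j^2)$. These bounds add
up to $\pi^3/12<\pi$, so the integrand lies in the upper half-plane.
Hence $\im(S/(zS'))>0$. In particular $S\neq0$, and the same holds for
$\im s<0$ by conjugation.

The even function $h(\theta)=\log|S(ae^{i\theta})/A|$ has derivative
$-\im(zS'/S)>0$ on $(0,\pi/2)$. Moreover, $h(0)=h'(0)=0$ and
$h''(0)=\kappa_t/(4A_t)>0$. Thus $h(\theta)/\theta^2$ is positive on
$[-\pi/2,\pi/2]$. The equalities $h(0)=h'(0)=0$ persist for nearby
complex $(t,x)$, so this quotient is jointly continuous in
$(\theta,t,x)$. Both assertions follow by compactness.
\end{proof}

We take $P$ so small that $A$ and $\kappa$ have positive real parts, and
use their principal powers.

\section{Factorial estimates}\label{sec:estimates}
All estimates in this section are uniform on $P$. Call $f(z;t,x)$
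\emph{admissible} if, for some $l$, the function $z^lf$ is holomorphic
near the set $\{(t,x)\in P,\ |z|\leq|a|\}$. Admissible functions form a
ring which contains $1/S$ and every $w_m$, and is stable under
$f\mapsto f_+$. Let $\|f\|$ be the $L^2$ norm for the uniform
probability measure on $|z|=|a|$. The map $f\mapsto f_-$ is an
orthogonal projection, and $|S|\geq|A|$ on the whole circle because $S$
is odd. Hence
\begin{equation}\label{eq:norms}
 \|f_-\|\leq\|f\|,\qquad \|f/S\|\leq\|f\|/|A|,\qquad
 |\Res(fh)|\leq|a|\,\|f\|\,\|h\|.
\end{equation}

\begin{lemma}[Coarse bound]\label{lem:coarse}
For $m\geq1$, we have $\|w_m\|\leq(m-1)!\,|A|^{-m}$.
\end{lemma}
\begin{proof}
Since $\alpha_{k+1}/(k\alpha_k)=1+5/(36k(k+1))$, the sequence
$\alpha_k/(k-1)!$ increases, and its limit is $1/(2\pi)$ by Stirling's
formula. Also $|\beta_k|\leq\frac75\alpha_k$. Thus
$|c_{m,k}|\leq\frac12(k-1)!$. By \eqref{eq:recursion}, \eqref{eq:norms}
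and induction,
\[
 |A|^m\|w_m\|\leq\frac12(m-1)!
 +\frac12\sum_{k=1}^{m-1}(k-1)!\,(m-k-1)!\leq(m-1)!,
\]
because each term of the sum is at most $(m-2)!$.
\end{proof}

For a fixed admissible $f$, fold the circle by $z\mapsto-z$ and put
$z=ae^{i\theta}$. The phase $\log(S/A)$ equals
$a^2\kappa\theta^2/(2A)+O(\theta^3)$, and its real part is at least
$c\theta^2$ by \eqref{eq:circle}. Laplace's method gives
\begin{align}
 \Res(fS^{-m})
 &=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}
 \bigl(f(z)-(-1)^mf(-z)\bigr)\frac{z\,\dd\theta}{S(z)^m}\notag\\
 &=\frac{A^{1/2-m}}{\sqrt{2\pi m\kappa}}
 \bigl(f(a)-(-1)^mf(-a)+O(m^{-1})\bigr).\label{eq:laplace}
\end{align}
For each parity of $m$, the last bracket has a complete expansion in
powers of $m^{-1}$, with coefficients holomorphic in $(t,x)$.

Since $\Res(fh_-)=\Res(f_+h)$, the recursion implies
\begin{equation}\label{eq:tested}
 \Res(fw_m)=\sum_{k=1}^mc_{m,k}\Res\bigl(f_+S^{-k}w_{m-k}\bigr).
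\end{equation}
We measure its terms against $\Lambda_m=\Gamma(m-\frac12)A^{-m}$.

\begin{proposition}[Dominance of the extreme terms]\label{prop:expansion}
For every admissible $f$ and every $N\geq0$,
\begin{equation}\label{eq:expansion}
 \frac{\Res(fw_m)}{\Lambda_m}
 =\sum_{0\leq j<N}\frac{e_j}{m^j}+O(m^{1/2-N}),
\end{equation}
where the $e_j$ are holomorphic in $(t,x)$ and depend on $f$ and on the
parity of $m$. The terms of \eqref{eq:tested} with $N<k<m-N$ have sum
$O(m^{-N-1}|\Lambda_m|)$.
\end{proposition}
\begin{proof}
For $N=0$, formula \eqref{eq:expansion} follows from
Lemma~\ref{lem:coarse} and \eqref{eq:norms}. Assume it for some $N$ and
all admissible $f$. Divide \eqref{eq:tested} by $\Lambda_m$ and split
the sum into three ranges.

For $1\leq k\leq N$, apply the hypothesis to $f_+S^{-k}$. The ratio
$\Lambda_{m-k}/\Lambda_m$ is a power series in $m^{-1}$ starting at
order $m^{-k}$. So the $k$th term has an expansion starting at that
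order, with error $O(m^{-1/2-N})$.

For $k=m-j$ with $0\leq j\leq N$, apply \eqref{eq:laplace} to the fixed
function $f_+w_j$, and Stirling's series to $c_{m,m-j}$. This term has a
complete expansion starting at order $m^{-j}$.

For $N<k<m-N$, Lemma~\ref{lem:coarse} and \eqref{eq:norms} bound the
total by a constant times
\[
 \sum_{N<k<m-N}\frac{(k-1)!\,(m-k-1)!}{\Gamma(m-\frac12)}
 \leq\frac{2\,N!\,(m-N-2)!+m\,(N+1)!\,(m-N-3)!}{\Gamma(m-\frac12)}
 =O(m^{-1/2-N}).
\]
This proves \eqref{eq:expansion} for $N+1$. For the last assertion, use
the same splitting with $N+1$ in place of $N$. The terms $k=N+1$ and
$k=m-N-1$ are $O(m^{-N-1})$, and those between them have sum
$O(m^{-N-3/2})$.
\end{proof}

\section{Normalized volumes and the Weil--Petersson constant}
\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $f=1$ and $m=2g-1$. The last assertion of
Proposition~\ref{prop:expansion}, with $N=0$, gives
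\[
 \Res w_m=\alpha_m\Res S^{-m}+O(m^{-1}|\Lambda_m|)
 =\frac{\Gamma(m)}{2\pi}\cdot\frac{2A^{1/2-m}}{\sqrt{2\pi m\kappa}}
 \bigl(1+O(m^{-1})\bigr),
\]
where the second equality is \eqref{eq:laplace}. With $\nu=2g-\frac32$,
this reads
\begin{equation}\label{eq:one-marking}
 \Res w_{2g-1}=\Gamma(\nu)A^{-\nu}h_g,\qquad
 h_g=\frac{1+O(g^{-1})}{\sqrt2\,\pi^{3/2}\sqrt\kappa}.
\end{equation}
The function $h_g$ is holomorphic, and by \eqref{eq:expansion} it has a
complete expansion in $g^{-1}$, uniformly on $P$. Cauchy's estimates
allow us to differentiate this expansion on any fixed smaller
neighbourhood of $[0,1]\times\{0\}$. By \eqref{eq:markings},
\[
 V^{(t)}_{g,n}=\Gamma(\nu)A_t^{-\nu}
 \Bigl(\partial_x-\nu\frac{\partial_xA}A\Bigr)^{n-1}h_g\Big|_{x=0}.
\]
The operator is a polynomial in $\nu$, and by \eqref{eq:Ax} its leading
term at $x=0$ is $(\nu/A_t)^{n-1}$. Since
$\Gamma(2g+n-\frac52)/\Gamma(\nu)$ is a monic polynomial in $\nu$ of
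degree $n-1$, we obtain \eqref{eq:main}.

For large $g$, the function $\log(\sqrt2\,\pi^{3/2}\mathcal B_{g,n})$ is
therefore holomorphic and $O_n(g^{-1})$ on $\Omega$. This gives the
second estimate in \eqref{eq:variation}, and Cauchy's estimate in $t$
gives the first.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:constant}]
At $t=1$ we have $A_1=1/(4\pi^2)$ and $\kappa_1=1$. Comparing
\eqref{eq:main} with \eqref{eq:mz} at $n=1$, we find
\[
 C_{\WP}=\frac{2\pi}{\sqrt2\,\pi^{3/2}}
 \lim_{g\to\infty}\frac{\sqrt g\,\Gamma(2g-\frac32)}{\Gamma(2g-1)}
 =\frac1{\sqrt\pi}.\qedhere
\]
\end{proof}

\begin{remark}
The corollary uses \eqref{eq:one-marking} only at $(t,x)=(1,0)$, so it
needs neither the family nor the reduction \eqref{eq:markings}. At the
other endpoint, the case $t=0$, $n=2$ of \eqref{eq:main} is the
Painlev\'e~I coefficient asymptotic that serves as an input in
\cite[Section 8]{LX}.
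\end{remark}

\appendix
\section{Computation of the first correction}\label{app:first}
\begin{proof}[Proof of Theorem~\ref{thm:first}]
Take $x=0$ and $m=2g-1$. By Proposition~\ref{prop:expansion} with $N=1$,
only the terms $k=m,\ m-1,\ 1$ of \eqref{eq:tested} matter. We evaluate
the term $k=1$ by applying the proposition again, with $N=0$, to
$f=\alpha_1/S$. Here $f_-=w_1$, so
\[
 \Res w_m=\alpha_m\Res S^{-m}-\alpha_{m-1}\Res(w_1S^{1-m})
 -\beta_{m-1}\Res\bigl((\alpha_1/S-w_1)S^{1-m}\bigr)
 +O(m^{-2}|\Lambda_m|).
\]
Both $\alpha_{m-1}$ and $-\beta_{m-1}$ equal
$\alpha_m(m^{-1}+O(m^{-2}))$. Moreover,
$2\pi\alpha_m/\Gamma(m)=1-\alpha_1/m+O(m^{-2})$, with $\alpha_1=5/36$.
By \eqref{eq:laplace},
\begin{equation}\label{eq:three-terms}
 \Res w_m=\frac{\Gamma(m)}{2\pi}\Res(S^{-m})
 \Bigl(1-\frac{2Aw_1(a)}m+O(m^{-2})\Bigr).
\end{equation}
Since $w_1=5/(24z^3)+s_2/(24z)$ and $s_2/12=1+(\pi^2/6-1)t$, we have
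$w_1(a)=\frac83+(\pi^2/6-1)t$.

To expand $\Res S^{-m}$, write
$S'(a+v)=-\kappa v\exp(\ell_1v+\frac12\ell_2v^2+\cdots)$. The exponent
is affine in $t$. The exponential is $(1+2v)^2(1+v)$ at $t=0$ and
$(1+2v)\sin(2\pi v)/(2\pi v)$ at $t=1$. Thus
\[
 \ell_1=5-3t,\qquad \ell_2=-9+(5-4\pi^2/3)t .
\]
Introduce the local coordinate $\eta$ by $S=A-\eta^2/2$, so that
$\eta^2=\kappa v^2(1+\frac23\ell_1v+\frac14(\ell_1^2+\ell_2)v^2+\cdots)$.
Lagrange inversion gives
\[
 \frac{\dd v}{\dd\eta}
 =\kappa^{-1/2}(1+\gamma_1\eta+\gamma_2\eta^2+\cdots),\qquad
 \gamma_2=\frac{11\ell_1^2-9\ell_2}{24\kappa}.
\]
Near the saddle we integrate along $\eta=i\rho$ with $\rho$ real. The
measure $(A+\rho^2/2)^{-m}\dd\rho$ on $\mathbb R$ has mass
$\sqrt{2\pi}A^{1/2-m}\Gamma(m-\frac12)/\Gamma(m)$, and the mean of
$\rho^2$ is $A/(m-\frac32)$. Hence
\[
 \Gamma(m)\Res S^{-m}
 =\sqrt{\frac2{\pi\kappa}}\,\Gamma(m-\tfrac12)A^{1/2-m}
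 \Bigl(1-\frac{A\gamma_2}m+O(m^{-2})\Bigr).
\]
With \eqref{eq:three-terms}, this gives
$\mathfrak b_{1,1}=-A_t(w_1(a)+\gamma_2/2)$, which is the first formula.

Next differentiate \eqref{eq:one-marking} $n-1$ times in $x$, and keep
the two highest orders in $\nu$. As $\partial_xA=-1$ at $x=0$, the
result is
\[
 \mathfrak b_{n,1}=\mathfrak b_{1,1}-\frac{A_t}2
 \Bigl[(n-1)\frac{\partial_x\kappa}{2\kappa}
 +\binom{n-1}2\partial_x^2A\Bigr]_{x=0}.
\]
At $x=0$ and $z=a$ we have $S'''=-2\kappa\ell_1$, and \eqref{eq:flow}
gives $\partial_xS'=-2\kappa-2$ and $\partial_xS''=2S'''+8\kappa$.
Differentiating $S'(a)=0$, \eqref{eq:Ax} and $\kappa=-S''(a)$, we obtain
\[
 \partial_xa=-2-2^t,\qquad \partial_x^2A=2(2+2^t),\qquad
 \frac{\partial_x\kappa}{2\kappa}=-4-2^t\ell_1 .
\]
Substitution proves the second formula.
\end{proof}

\section{Conventions and an example}\label{app:conventions}
We recall why \eqref{eq:initial} holds with our signs. On the line
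$\bT=(x,0,0,\ldots)$, the operator $L$ is $\hbar^2\partial_x^2+2x$. The
string equation, applied to \eqref{eq:w}, gives
\[
 (\partial_x+z^{-1}\partial_z)\log w
 =\frac{(x+\hbar/z)^2-x^2}{2\hbar^2}.
\]
Equivalently, $\chi=z^{-1/2}e^{S_0/(2\hbar)}\psi$ satisfies
$\partial_x\chi=-z^{-1}\partial_z\chi$. At $x=0$, the equation
$L\psi=z^2\psi$ thus becomes the Airy equation
$\hbar^2(z^{-1}\partial_z)^2\chi=z^2\chi$. It has a unique formal
solution with $\psi=1+O(z^{-1})$, and by \eqref{eq:ode} this is
$\psi=\alpha(\hbar/S_0)$. The relation
$\partial_x\chi=-z^{-1}\partial_z\chi$ then gives
$\hbar\,\partial_x\psi=-z\beta(\hbar/S_0)$.

As an example, take the cubic curve, for which
$S=\frac23z^3-\frac85z^5$. The recursion \eqref{eq:recursion} gives
\[
 w_1=\frac5{24z^3}+\frac1{2z},\qquad
 w_2=\frac{385}{1152z^6}+\frac{77}{48z^4}+\frac{49}{8z^2},\qquad
 \Res w_3=504 .
\]
The residues agree with
$V^{(0)}_{1,1}=12\langle\tau_0\tau_2\rangle_1=\frac12$ and
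$V^{(0)}_{2,1}=12^4\langle\tau_0\tau_2^4\rangle_2/4!=504$, where
$\langle\tau_0\tau_2^4\rangle_2=20\langle\tau_2^3\rangle_2=7/12$.

\end{document}
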